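\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\meV}{\;\mathrm{meV}}
\newcommand{\MeV}{\;\mathrm{MeV}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{Absolute neutrino masses from the $\tau$ row of the mixing matrix\\
and a nearest-neighbour ansatz for the lepton mass matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact sum rule for the masses of three normally ordered Majorana neutrinos is
derived from nearest-neighbour lepton mass matrices with arbitrary phases. It
requires $|U_{\tau1}|\sqrt{\Delta m^2_{32}/m_1}$,
$|U_{\tau2}|\sqrt{\Delta m^2_{31}/m_2}$ and $|U_{\tau3}|\sqrt{\Delta m^2_{21}/m_3}$
to be the sides of a triangle, up to a small, rigorously bounded correction.
Outside a narrow band, the condition is also sufficient. Present data give
$m_1>1\meV$ for every Dirac phase $\delta$. For real matrices and
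$\delta=180^\circ$ the masses are fixed: $m_1=7.3^{+0.3}_{-0.7}\meV$,
$m_2\cong11.3\meV$, $m_3\cong50.7\meV$. A special case with four parameters
describes all six oscillation observables, with $\sin^2\theta_{23}\cong0.463$.
\end{abstract}

Two neutrino mass splittings and two mixing angles are now known at the percent
level \cite{juno,nufit}, but oscillations leave the lightest mass open. Barshay
and Kreyerhoff \cite{bk} estimated it by writing each large mixing angle as a sum
or difference of two angles whose tangents are square roots of lepton mass ratios.
They found $m_1=(10.3-14.6)\meV$. Their estimate treats two flavours at a time,
sets $\theta_{13}=0$, and needs a further postulate for $\theta_{12}$. Later
versions of the idea \cite{xing,fx,fxz} gave $\theta_{13}$ well below the measured
$8.6^\circ$. Here we keep the physical hypothesis behind the square roots, namely
that only the third generation has a direct mass and each lighter generation gets
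its mass from a coupling to the next. We solve the resulting three-flavour problem
with no expansion in angles, phases or mass ratios. The main result is a sum rule
which ties the absolute masses to the $\tau$ row of the mixing matrix. It gives the
allowed range of $m_1$ for each $\delta$, and for real matrices it gives the masses
themselves.

We take $m_1<m_2<m_3$, and write
\be
\Delta_1=m_3^2-m_2^2,\qquad \Delta_2=m_3^2-m_1^2,\qquad \Delta_3=m_2^2-m_1^2 .
\ee
In the standard form of the mixing matrix $U$, the last row is
\be
U_{\tau1}=s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta},\quad
U_{\tau2}=-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta},\quad
U_{\tau3}=c_{23}c_{13}.
\ee
Our input is the NuFit 7.0 analysis (ref.~\cite{nufit}, table 2, variant ATM-IC23),
\be
\begin{gathered}
s_{12}^2=0.3039^{+0.0054}_{-0.0055},\quad s_{13}^2=0.02240^{+0.00052}_{-0.00057},\quad
s_{23}^2=0.480^{+0.076}_{-0.015},\\
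\delta=(207^{+24}_{-38})^\circ,\quad \Delta_3=(74.51\pm0.7)\meV^2,\quad
\Delta_2=(2514\pm15)\meV^2 .
\end{gathered}\label{data}
\ee
The general proofs use only two facts, which hold over the full $3\sigma$ ranges:
\be
|U_{\tau3}|\le0.74,\qquad \rho\equiv\sqrt{\Delta_3/\Delta_2}\le0.177 .\label{weak}
\ee
We use $m_e=0.511\MeV$, $m_\mu=105.658\MeV$, $m_\tau=1776.93\MeV$, and neglect
radiative corrections.

The ansatz for the Majorana and charged-lepton mass matrices is
\be
M_\nu=\begin{pmatrix}0&A&0\\A&0&B\\0&B&C\end{pmatrix},\qquad
M_\ell=\begin{pmatrix}0&a&0\\a'&0&b\\0&b'&c\end{pmatrix},\qquad
|a|^2\le|a'|^2+|b|^2 ,\label{ansatz}
\ee
with complex entries. The rows refer to the left-handed doublets. The inequality
is part of the ansatz: it says that the first doublet is coupled no more strongly
than the second. Both matrices have the zeros of Fritzsch \cite{fritzsch}, but
$M_\ell$ need not be symmetric \cite{blm,br,fxz}. Such zeros can be enforced at
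tree level by an Abelian symmetry \cite{abelian}. For example, give $U(1)$ charges
$(-1,1,0)$ to the lepton doublets and $(2,0,1)$ to the charged singlets. Two Higgs
doublets with charges $(0,-1)$, and two Higgs triplets with charges $(0,-1)$, then
allow exactly the entries in eq.~(\ref{ansatz}). The $U(1)$ may be softly broken in
the scalar potential.

Consider first $M_\nu$. Rephasing the doublets makes $A,B,C\ge0$. Distinct masses
require $B,C>0$. We take $A>0$ as well; the case $A=0$ is the limit $m_1\to0$ of
what follows. The characteristic polynomial
$\lambda^3-C\lambda^2-(A^2+B^2)\lambda+A^2C$ is positive at $\lambda=-A,\,0$ and
negative at $\lambda=A,\,C$. Together with the trace, this shows that the
eigenvalues are $\lambda_i=\sigma_im_i$, with $\sigma=(+,-,+)$. Every normally
ordered spectrum occurs, with
\be
C=m_1-m_2+m_3,\quad A^2=\frac{m_1m_2m_3}{C},\quad
B^2=\frac{(m_2-m_1)(m_3-m_2)(m_1+m_3)}{C}.
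\ee
Write $M_\nu=O\,\mathrm{diag}(\lambda_i)\,O^T$, with $O$ orthogonal and $O_{1i}>0$.
Both $(M_\nu)_{11}$ and $(M_\nu^3)_{11}$ vanish, so
\be
\sum_i\lambda_iO_{1i}^2=0,\qquad \sum_i m_i^2\,\lambda_iO_{1i}^2=0 .
\ee
Hence the three numbers $\lambda_iO_{1i}^2$ are proportional to
$(\Delta_1,-\Delta_2,\Delta_3)$. The eigenvalue equation gives
$AO_{2i}=\lambda_iO_{1i}$. Therefore
\be
O_{1i}=\frac{\sqrt{\Delta_i/m_i}}{\sqrt{\sum_j\Delta_j/m_j}},\qquad
O_{2i}=\frac{\sigma_i\sqrt{\Delta_im_i}}{\sqrt{\sum_j\Delta_jm_j}} .\label{rows}
\ee

At fixed splittings, all six moduli in eq.~(\ref{rows}) are strictly monotonic in
$m_1$. The ratios $m_1/m_2$, $m_1/m_3$ and $m_2/m_3$ increase with $m_1$. So
$O_{11}$ and $O_{23}$ decrease, while $O_{13}$ and $O_{21}$ increase. For the
remaining two,
\be
\frac{d\,O_{12}^{-2}}{dm_1^2}=\frac{\Delta_1\Delta_3}{2\Delta_2m_2}
\Big(\frac1{m_3^3}-\frac1{m_1^3}\Big)<0,\qquad
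\frac{d\,O_{22}^{-2}}{dm_1^2}=\frac{\Delta_1\Delta_3}{2\Delta_2m_2^3}
\Big(\frac1{m_1}-\frac1{m_3}\Big)>0 ,
\ee
so $O_{12}$ increases and $|O_{22}|$ decreases. Taking $m_1\to\infty$ in $O_{13}$
and $m_1\to0$ in $O_{23}$, we get for every $m_1$
\be
1-O_{33}^2=O_{13}^2+O_{23}^2\le\frac{\rho^2}{2}+\frac{\rho}{1+\rho}<\sin^2 24.1^\circ .
\label{o33}
\ee

For the charged leptons, only $H=M_\ell M_\ell^\dagger$ enters the mixing. The
first two rows of $M_\ell$ are orthogonal, so $H_{12}=0$. Conversely, any positive
definite $H$ with $H_{12}=0$ comes from such an $M_\ell$, with
\be
a=\sqrt{H_{11}},\quad b'=\frac{H_{31}}{a},\quad c=\sqrt{H_{33}-|b'|^2},\quad
b=\frac{H_{23}}{c},\quad a'=\frac{\sqrt{\det H}}{ac}.\label{recon}
\ee
The inequality in eq.~(\ref{ansatz}) reads $H_{11}\le H_{22}$. Let
$H=V\,\mathrm{diag}(m_e^2,m_\mu^2,m_\tau^2)V^\dagger$. The phases of the columns of
$V$ can be chosen so that $V^\dagger O=U\,\mathrm{diag}(e^{i\varphi_i})$. The
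differences of the $\varphi_i$ fix the Majorana phases. Then
\be
W_{k\alpha}\equiv V_{k\alpha}^*=\sum_iO_{ki}U_{\alpha i}e^{i\varphi_i},\label{W}
\ee
and unitarity gives
\be
H_{lk}=m_e^2\delta_{kl}+(m_\tau^2-m_e^2)
\big(W_{k\tau}W_{l\tau}^*+\kappa\,W_{k\mu}W_{l\mu}^*\big),\qquad
\kappa=\frac{m_\mu^2-m_e^2}{m_\tau^2-m_e^2}\cong0.003536 .\label{H}
\ee
Thus $H_{12}=0$ is equivalent to
\be
W_{1\tau}W_{2\tau}^*+\kappa\,W_{1\mu}W_{2\mu}^*=0 .\label{exact}
\ee
By eqs.~(\ref{rows},\,\ref{W}), this is the exact sum rule
\be
\begin{gathered}
X_\tau Y_\tau^*+\kappa X_\mu Y_\mu^*=0,\\
X_\alpha=\sum_iU_{\alpha i}e^{i\varphi_i}\sqrt{\Delta_i/m_i},\qquad
Y_\alpha=\sum_i\sigma_iU_{\alpha i}e^{i\varphi_i}\sqrt{\Delta_im_i}.
\end{gathered}\label{sumrule}
\ee
It contains only observables. With $H_{11}\le H_{22}$, it is necessary and
sufficient for given masses and mixings to come from eq.~(\ref{ansatz}).

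The Majorana phases are unknown, so we eliminate them. Define
\be
t_i=|U_{\tau i}|\,O_{1i},\qquad
D=\max\{t_1-t_2-t_3,\;t_2-t_1-t_3,\;t_3-t_1-t_2\},\qquad \eta=0.006 .
\ee
The $t_i$ are proportional to $|U_{\tau i}|\sqrt{\Delta_i/m_i}$, and $D\le0$ means
that they are the sides of a triangle. For any $U$ and splittings which obey
eq.~(\ref{weak}), we shall prove
\be
\begin{aligned}
D\ge\eta\;&\Rightarrow\;\mbox{no matrices of the form (\ref{ansatz}) give $U$ and the $m_i$},\\
D<-\eta\;&\Rightarrow\;\mbox{such matrices exist}.
\end{aligned}\label{criterion}
\ee

The proof starts from the large atmospheric mixing. Put $p=|W_{1\tau}|$,
$q=|W_{2\tau}|$, $\cos\gamma=|W_{3\tau}|$ and $\cos\gamma_\nu=|O_{33}|$, with both
angles in the first quadrant. Inverting eq.~(\ref{W}) gives
$U_{\tau3}e^{i\varphi_3}=\sum_kO_{k3}W_{k\tau}$. The Schwarz inequality, applied to
the terms $k=1,2$, gives $|U_{\tau3}|\ge\cos(\gamma+\gamma_\nu)$. By
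eq.~(\ref{weak}), $\gamma+\gamma_\nu>42.2^\circ$, and by eq.~(\ref{o33}),
$\gamma_\nu<24.1^\circ$. Hence, for all phases and all $m_1$,
\be
p^2+q^2=\sin^2\gamma>\sin^218^\circ>0.0954 .\label{pq}
\ee

Now suppose that the ansatz holds. Since $|W_{1\mu}W_{2\mu}|\le1/2$,
eq.~(\ref{exact}) gives $pq\le\kappa/2<0.00177$. The smaller of $p^2,q^2$ is
therefore below $0.0018$, and the larger is above $0.0936$. If the larger were
$p^2$, we would have $p^2>q^2+\kappa$, and eq.~(\ref{H}) would give
$H_{11}>H_{22}$. This is excluded, so
\be
q^2>0.0936,\qquad p<\frac{0.00177}{0.305}<\eta .\label{small}
\ee
But $W_{1\tau}$ is a sum of three complex numbers with moduli $t_i$, so $D\le p$.
This proves the first line of eq.~(\ref{criterion}).

For the second line, let $D<-\eta$. Choose $\varphi_1$ so that
$W_{1\tau}=t_1+t_2e^{i\alpha}+t_3e^{i\beta}$, where $\alpha$ and $\beta$ are free.
For every complex $z$ with $|z|\le\eta$,
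\be
|t_2-t_3|<|z-t_1|<t_2+t_3 .
\ee
So there is a non-degenerate triangle with sides $t_2$, $t_3$ and $|z-t_1|$. With a
fixed orientation, the law of cosines gives $e^{i\alpha}$ and $e^{i\beta}$ as
continuous functions of $z$, such that $W_{1\tau}=z$. For these phases
eq.~(\ref{pq}) gives $q>0.305$. The function
\be
f(z)=-\kappa\,W_{1\mu}W_{2\mu}^*/W_{2\tau}^*
\ee
is therefore continuous, and $|f|<\eta$. It maps the closed disc $|z|\le\eta$ into
itself, and by Brouwer's theorem it has a fixed point. There eq.~(\ref{exact})
holds. Also $p^2+\kappa<q^2$, so $H_{11}<H_{22}$. Eq.~(\ref{recon}) then supplies
$M_\ell$, which completes the proof.

Part of this argument needs no zeros in $M_\ell$. Since $H_{11}\ge m_\tau^2p^2$,
any charged-lepton matrix combined with the $M_\nu$ of eq.~(\ref{ansatz}) obeys
$D\le\sqrt{H_{11}}/m_\tau$.

To turn eq.~(\ref{criterion}) into masses, let $h_i=|U_{\tau i}|\sqrt{\Delta_i}$,
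$x=\sqrt{m_1/m_2}$ and $y=\sqrt{m_1/m_3}$. Then
\be
(t_1,t_2,t_3)=\frac{(h_1,\;h_2x,\;h_3y)}{n},\qquad
n^2=\Delta_1+\Delta_2x^2+\Delta_3y^2<2\Delta_2 .
\ee
The function $G(m_1)=t_1-t_2-t_3$ is strictly decreasing, by the monotonicity shown
above. The condition $G<\eta$ is thus a lower bound on $m_1$. It lies close to the
unique root of $G=0$, that is of
\be
|U_{\tau1}|\sqrt{\frac{m_3^2-m_2^2}{m_1}}=
|U_{\tau2}|\sqrt{\frac{m_3^2-m_1^2}{m_2}}+
|U_{\tau3}|\sqrt{\frac{m_2^2-m_1^2}{m_3}} .\label{edge}
\ee
An upper edge arises if $h_2x-h_3y$ reaches $h_1$. This expression is concave in
$y$, because $dx/dy=\rho^2(m_3/m_2)^{5/2}$ decreases with $m_1$. It runs from $0$
to $h_2-h_3$, with at most one maximum. The third entry in $D$ is always far below
$-\eta$, because $h_3$ is much smaller than $h_1$. With the central angles and
splittings of eq.~(\ref{data}), $|U_{\tau3}|=0.713$ and the ranges $D\le0$ are
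\be
\begin{array}{c|cc|l}
\delta&|U_{\tau1}|&|U_{\tau2}|&m_1\ (\mathrm{meV})\\ \hline
0&0.292&0.638&1.53\ \mbox{to}\ 2.14\\
\pm90^\circ&0.392&0.581&3.46\ \mbox{to}\ 5.55\\
207^\circ&0.464&0.526&6.73\ \mbox{and above}\\
180^\circ&0.472&0.519&7.38\ \mbox{and above}
\end{array}\label{windows}
\ee
The band $|D|\le\eta$, which eq.~(\ref{criterion}) leaves undecided, extends at most
about $0.4\meV$ on either side of each edge. At $\delta=0$ it extends about
$0.1\meV$.

There is also a bound which holds for every $\delta$ and over the $3\sigma$ ranges.
These give \cite{nufit} $|U_{\tau1}|\ge0.275$, $|U_{\tau2}|\le0.685$,
$\Delta_3\ge72.41\meV^2$ and $\Delta_2\ge2469\meV^2$. If $m_1\le1\meV$, then
$x\le0.343$ and $y\le0.142$, and
\be
G\ge\frac{0.275\times0.984-0.685\times0.343-0.74\times0.177\times0.142}{\sqrt2}
>0.012>\eta .
\ee
So the ansatz always requires $m_1>1\meV$.

We now take the matrices to be real, as is implicit in ref.~\cite{bk}. Then
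$\delta=0$ or $180^\circ$, and $e^{i\varphi_i}=\pm1$. By eq.~(\ref{small}) the
triangle must be flat to within $\eta$, so $m_1$ sits at an edge of its range. For
$\delta=0$ this means $m_1\cong1.5$ or $2.1\meV$. The data prefer
$\delta=180^\circ$, which is within $1\sigma$ of the best fit. In this case
\be
U_{\mu i}=(-0.3110,\;0.6588,\;0.6850),\qquad
U_{\tau i}=(0.4720,\;-0.5185,\;0.7130),
\ee
and $(h_1,h_2,h_3)=(23.31,\,26.00,\,6.15)\meV$. The maximum of $h_2x-h_3y$ is
$21.2\meV$, reached at $m_1\cong22\meV$. Since $\eta n<0.43\meV$, the combination
$t_2-t_1-t_3$ stays below $-\eta$. Up to an overall sign, the only possible choice
is then $e^{i\varphi_i}=(1,1,-1)$, for which $W_{1\tau}=G$. Substitution in
eq.~(\ref{rows}) gives
\be
\begin{array}{c|ccc|ccc|r}
m_1\,(\mathrm{meV})&O_{11}&O_{12}&O_{13}&O_{21}&-O_{22}&O_{23}&10^3G\\ \hline
7.0&0.7777&0.6266&0.0505&0.5916&0.7568&0.2781&6.12\\
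7.3&0.7739&0.6313&0.0513&0.5968&0.7539&0.2748&1.30\\
7.4&0.7726&0.6328&0.0516&0.5984&0.7530&0.2737&-0.24\\
7.8&0.7680&0.6383&0.0526&0.6046&0.7496&0.2695&-6.07
\end{array}\label{table}
\ee
The condition $|G|<\eta$ confines $m_1$ between the first and last lines. Each entry
of $O$ shown here is monotonic, so on this whole interval
\be
0.134<W_{1\mu}<0.148,\qquad 0.862<-W_{2\mu}<0.878,\qquad 0.469<W_{2\tau}<0.486 .
\ee
Eq.~(\ref{exact}) reads $G=-\kappa W_{1\mu}W_{2\mu}/W_{2\tau}$, and its right-hand
side lies between $0.8\times10^{-3}$ and $1.0\times10^{-3}$. Every solution
therefore has $7.3\meV<m_1<7.4\meV$, and by continuity a solution exists.
Interpolating in eq.~(\ref{table}), we obtain
\be
m_1\cong7.3\meV,\qquad m_2\cong11.3\meV,\qquad m_3\cong50.7\meV .\label{masses}
\ee
The sum is $69\meV$. The effective mass in double beta decay is
$|m_1U_{e1}^2-m_2U_{e2}^2+m_3U_{e3}^2|\cong2.8\meV$, and that in beta decay is
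$11.5\meV$.

The experimental errors can be propagated linearly. At the solution,
$dG/dm_1\cong-0.0154/\mathrm{meV}$. The derivatives of $G$ with respect to
$\theta_{12}$, $\theta_{13}$ and $\theta_{23}$ are $0.70$, $0.71$ and $-0.14$ per
radian. The $1\sigma$ errors in eq.~(\ref{data}) then move $m_1$ by $\pm0.27$,
$\pm0.09$ and ${}^{+0.14}_{-0.69}\meV$, respectively. The errors on the splittings
are less important. In quadrature, $m_1=7.3^{+0.3}_{-0.7}\meV$. The last term in
eq.~(\ref{edge}) is essential. The two-flavour approximation
$m_1/m_2=|U_{\tau1}/U_{\tau2}|^2$, which omits it, would give $m_1\cong12.8\meV$.

The same argument shows why the charged-lepton angles of ref.~\cite{bk}, which belong
to a symmetric $M_\ell$, cannot be kept. The sum of the principal $2\times2$ minors
of $H$ is
\be
(|a'|^2+|b|^2)(|a|^2+|b'|^2)+|c|^2(|a|^2+|a'|^2)
=m_\mu^2m_\tau^2+m_e^2(m_\mu^2+m_\tau^2)<0.00354\,m_\tau^4 .
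\ee
By eq.~(\ref{small}), $|a'|^2+|b|^2=H_{22}>0.0936\,m_\tau^2$. Hence, for all phases
and all $m_1$,
\be
\frac{|a'|^2+|b|^2}{|a|^2+|b'|^2}>\frac{(0.0936)^2}{0.00354}>2.4 .\label{asym}
\ee
A symmetric or Hermitian $M_\ell$ satisfies the inequality in eq.~(\ref{ansatz})
automatically, and has this ratio equal to one. It is therefore excluded.

For the solution in eq.~(\ref{masses}), eq.~(\ref{recon}) gives
$|a|,|a'|,|b|,|b'|,|c|\cong14.9$, $4.2$, $852$, $218$, $1547\MeV$. The two
asymmetries are nearly equal: $|a/a'|\cong3.6$ and $|b/b'|\cong3.9$. This suggests
setting $a/a'=b/b'=R$. Equal ratios arise whenever a symmetric matrix is multiplied
by $\mathrm{diag}(\epsilon_L^2,\epsilon_L,1)$ on the left and by
$\mathrm{diag}(\epsilon_R^2,\epsilon_R,1)$ on the right. The equality is an extra
assumption, read off from the data, and does not follow from the $U(1)$ above. With
it, and with the charged-lepton masses given, only four real parameters remain:
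$A$, $B$, $C$ and $R$. For $R=3.7$, take
\be
\frac{M_\ell}{\mathrm{MeV}}=\begin{pmatrix}0&15.089&0\\4.078&0&-828.99\\0&-224.05&1559.16\end{pmatrix},
\qquad
\frac{M_\nu}{\mathrm{meV}}=\begin{pmatrix}0&9.643&0\\9.643&0&13.867\\0&13.867&46.763\end{pmatrix}.
\label{four}
\ee
These give the charged-lepton masses and the splittings of eq.~(\ref{data}), with
$m_1=7.5\meV$. The eigenvectors are
\be
\begin{gathered}
V_{ke}=(0.9899,\;0.1252,\;0.0666),\qquad V_{k\tau}=(-0.0009,\;-0.4636,\;0.8860),\\
O=\begin{pmatrix}0.7714&0.6342&0.0519\\0.6000&-0.7521&0.2726\\-0.2119&0.1792&0.9607\end{pmatrix}.
\end{gathered}
\ee
The $e$ and $\tau$ rows of $V^TO$ are $(0.8246,\,0.5455,\,0.1494)$ and
$(-0.4667,\,0.5069,\,0.7248)$. Thus
\be
s_{12}^2=0.304,\qquad s_{13}^2=0.0223,\qquad s_{23}^2=0.463,\qquad \delta=180^\circ .
\ee
The first two numbers were used to choose $m_1$ and $R$. The last two then follow,
and lie $1.2\sigma$ and $0.7\sigma$ below the central values in eq.~(\ref{data}). As
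in ref.~\cite{bk}, the charged-lepton and neutrino rotations add in the 2--3 sector
and subtract in the 1--2 sector. The charged-lepton angles are now about $28^\circ$
and $8^\circ$, instead of $14^\circ$ and $4^\circ$.

There is no corresponding sum rule in the quark sector. Any two Dirac mass matrices
can be brought simultaneously to the form of $M_\ell$ by a change of weak basis
\cite{blm}. The zeros constrain the leptons because a Majorana matrix is necessarily
symmetric. This is what makes $O$ a function of the masses alone.

We now compare with earlier calculations. The matrices in eq.~(\ref{ansatz}) are not
new. Berezhiani and Rossi \cite{br} used an asymmetric Fritzsch matrix to enlarge
$\theta_{23}$. The closest work is that of Fritzsch, Xing and Zhou \cite{fxz}, who
treated the asymmetry as a perturbation of about $20\%$ and obtained
$\theta_{13}\cong3^\circ-6^\circ$. The solution found here, with $R\cong3.7$, is far
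outside that regime. Nearest-neighbour charged leptons are also covered by the
numerical $\chi^2$ surveys of refs.~\cite{lg,ceg}. The two-flavour approximation
mentioned above is the relation $\tan\theta_\nu=\sqrt{m_1/m_2}$ of Fritzsch and Xing
\cite{fx}; together with their other relations it gave $m_1\cong4.3\meV$ and
$\theta_{13}\cong2.8^\circ$. Ferreira and Lavoura \cite{fl} studied the different
situation in which a row of $U$ has the same moduli as a row of $O$. Sum rules from
negligible 1--3 rotations are discussed in ref.~\cite{akms}, and the triangle picture
of mass sum rules, including inverse square roots, in ref.~\cite{triangle}. To our
knowledge, the sum rule in eq.~(\ref{sumrule}), the two-sided criterion in
eq.~(\ref{criterion}), the resulting masses, and the solution in eq.~(\ref{four}) are
new. That solution has one parameter fewer than the two-zero textures \cite{fgm} and
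the Fritzsch seesaw \cite{fty}, which have five each. Other very economical textures
have recently been built on empirical mass relations \cite{koide}; no such relation is
used here.

In conclusion, nearest-neighbour mass matrices lead to an exact relation between the
absolute neutrino masses and the mixing matrix, valid for the measured $\theta_{13}$
and for arbitrary phases. The relation can be tested in two ways. First, a measurement
of $\delta$ selects a range of $m_1$, as in eq.~(\ref{windows}). Near the present best
fit the sum of the masses must be at least about $68\meV$, and for real matrices with
$\delta=180^\circ$ it is $69\meV$. This is slightly above the DESI limit of $64\meV$
in $\Lambda$CDM, and well below the limit of $160\meV$ with evolving dark energy
\cite{desi}. A firm limit of $64\meV$ would exclude both $\delta=180^\circ$ and the
present best fit. Second, the four-parameter case in eq.~(\ref{four}) requires
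$\theta_{23}$ in the first octant, near $43^\circ$, and no CP violation in neutrino
oscillations.

\begin{thebibliography}{99}
\bibitem{juno} JUNO Collaboration, arXiv:2609.37895.
\bibitem{nufit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler,
J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.
\bibitem{bk} S.~Barshay and G.~Kreyerhoff, hep-ph/0305019.
\bibitem{xing} Z.-z.~Xing, hep-ph/0210276.
\bibitem{fx} H.~Fritzsch and Z.-z.~Xing, hep-ph/0601104; arXiv:0911.1857.
\bibitem{fxz} H.~Fritzsch, Z.-z.~Xing and Y.-L.~Zhou, arXiv:1101.4272.
\bibitem{fritzsch} H.~Fritzsch, Phys.\ Lett.\ B 73 (1978) 317.
\bibitem{blm} G.~C.~Branco, L.~Lavoura and F.~Mota, Phys.\ Rev.\ D 39 (1989) 3443.
\bibitem{br} Z.~Berezhiani and A.~Rossi, hep-ph/9811447.
\bibitem{abelian} W.~Grimus, A.~S.~Joshipura, L.~Lavoura and M.~Tanimoto,
Eur.\ Phys.\ J.\ C 36 (2004) 227; D.~Emmanuel-Costa and C.~Sim\~oes, arXiv:1102.3729.
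\bibitem{lg} P.~O.~Ludl and W.~Grimus, arXiv:1406.3546.
\bibitem{ceg} L.~M.~Cebola, D.~Emmanuel-Costa and R.~Gonz\'alez Felipe, arXiv:1504.06594.
\bibitem{fl} P.~M.~Ferreira and L.~Lavoura, arXiv:1411.0693.
\bibitem{akms} S.~Antusch, S.~F.~King, M.~Malinsk\'y and M.~Spinrath, arXiv:0910.5127.
\bibitem{triangle} J.~Barry and W.~Rodejohann, Nucl.\ Phys.\ B 842 (2011) 33;
L.~Dorame, D.~Meloni, S.~Morisi, E.~Peinado and J.~W.~F.~Valle,
Nucl.\ Phys.\ B 861 (2012) 259.
\bibitem{fgm} P.~H.~Frampton, S.~L.~Glashow and D.~Marfatia, Phys.\ Lett.\ B 536 (2002) 79;
H.~Fritzsch, Z.-z.~Xing and S.~Zhou, arXiv:1108.4534.
\bibitem{fty} M.~Fukugita, M.~Tanimoto and T.~Yanagida, hep-ph/0303177.
\bibitem{koide} A.~Strumia, arXiv:2610.10696; S.~Saad, arXiv:2610.28143.
\bibitem{desi} DESI Collaboration, arXiv:2503.14738.
\end{thebibliography}
\end{document}
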